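\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[letterpaper,margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\dc}{\mathrm{d}^c}
\newcommand{\ddc}{\mathrm{d}\mathrm{d}^c}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Julia sets and Green currents\\ of H\'enon-like maps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
H\'enon-like maps are the injective holomorphic maps that fold a bidisk across itself in the manner of a polynomial automorphism of $\CC^2$. Dujardin constructed Green currents $T^\pm$ for these maps and asked whether their supports are the Julia sets $J^\pm$. We prove that they always are, and that the equality persists on every holomorphic disk. As a consequence, the stable manifold of each saddle point is dense in $J^+$, each attracting basin has boundary $J^+$, and the support of the measure of maximal entropy is the closure of the set of saddle points.
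\end{abstract}

\maketitle

%========================================
\section{Introduction}
%========================================

We study holomorphic maps that are defined only near the closure of the unit bidisk $\BB=\DD\times\DD$. In coordinates $(z,w)$, the boundary of $\BB$ consists of the vertical and horizontal faces
\[
\partial_v\BB=\{|z|=1,\ |w|\le 1\},\qquad \partial_h\BB=\{|z|\le 1,\ |w|=1\}.
\]

\begin{defn}{\bf (Hubbard--Oberste-Vorth, Dujardin)}\label{DEFN}
An injective holomorphic map $f$ from a neighborhood of $\overline\BB$ to $\CC^2$ is {\em H\'enon-like} if
\[
f(\partial_v\BB)\cap\overline\BB=\emptyset \qquad\text{and}\qquad f(\overline\BB)\cap\partial_h\BB=\emptyset .
\]
Its {\em degree} $d$ is the number of points in which the image of a horizontal disk $\DD\times\{w\}$ meets a generic vertical disk $\{z\}\times\DD$. We always assume that $d\ge 2$.
\end{defn}

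These maps are two-dimensional counterparts of polynomial-like maps. They were introduced by Hubbard and Oberste-Vorth in \cite{HO}, and their ergodic theory was developed by Dujardin in \cite{D1}. They occur in the study of polynomial maps near infinity \cite{DDS} and of transcendental automorphisms of $\CC^2$ \cite{ABFP}. Higher-dimensional versions have been investigated by Dinh and Sibony \cite{DS2}, by Dinh, Nguy\^en and Sibony \cite{DNS}, and by Bianchi, Dinh and Rakhimov \cite{BDR}.

Let $K^+$ and $K^-$ be the sets of points whose forward, respectively backward, orbit never leaves $\BB$. The {\em Julia sets} $J^\pm$ are their boundaries in $\BB$. Dujardin associates to $f$ two invariant positive closed $(1,1)$ currents $T^\pm$, the {\em Green currents}, and shows that $\mu=T^+\wedge T^-$ is the unique measure of maximal entropy (see \S\ref{SEC:BACKGROUND}). It is easy to see that $\supp T^\pm\subset J^\pm$. In \cite[\S 1.1]{D2} he raises the question of whether equality holds.

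For polynomial automorphisms, equality is a theorem of Bedford and Smillie \cite{BS1}. For certain birational perturbations of them, $\supp T^+=J^+$ is observed in \cite{D2}. In both cases the rate of escape to infinity is a non-negative potential for $T^+$ that vanishes exactly on $K^+$, and the minimum principle finishes the proof. This argument is unavailable for a general H\'enon-like map, since an orbit cannot be followed after it leaves $\BB$. To our knowledge, the later work cited above gives only the easy inclusion. Our main result answers the question.

\begin{thm}\label{THM}
For every H\'enon-like map, $\supp T^+=J^+$ and $\supp T^-=J^-$.
\end{thm}

We obtain it from a sharper statement. Write $\DD_t=\{|\zeta|<t\}$, and let $W_n$ be the set of $x\in\BB$ for which $f(x),\ldots,f^n(x)$ all lie in $\BB$.

\begin{thm}\label{THM:DISK}
Let $f$ be a H\'enon-like map of degree $d$.
\begin{enumerate}
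\item There are constants $c>0$ and $0<\delta<1$ with the following property. If $\psi:\DD\to\BB$ is holomorphic, $\psi(0)\in K^+$, and $\psi(\DD_\delta)\not\subset W_n$ for some $n\ge1$, then
\[
\int_\DD\psi^*T^+\ \ge\ c\,d^{-n}.
\]
\item For every holomorphic map $\psi$ from a complex manifold to $\BB$, the support of $\psi^*T^+$ is the boundary of $\psi^{-1}(K^+)$.
\end{enumerate}
The corresponding statements hold for $T^-$ and $K^-$.
\end{thm}

\noindent
Part (2) is the analog of the normality criterion of Forn\ae ss--Sibony \cite{FS} and Ueda \cite{U} for endomorphisms of $\CP^k$. It lets us extend to all H\'enon-like maps three theorems on polynomial automorphisms, due to Bedford--Smillie \cite{BS2} and Bedford--Lyubich--Smillie \cite{BLS}. In the statement, periodic orbits, invariant manifolds and basins refer only to orbits contained in $\BB$.

\begin{cor}\label{COR}
Let $f$ be a H\'enon-like map.
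\begin{enumerate}
\item For every saddle periodic point $p$, the closures in $\BB$ of $W^s(p)$ and $W^u(p)$ are $J^+$ and $J^-$.
\item The basin of every attracting periodic point has boundary $J^+$ in $\BB$.
\item The support of $\mu$ is the closure of the set of saddle periodic points.
\end{enumerate}
\end{cor}

Theorem \ref{THM} also removes the hypotheses $J^\pm=\supp T^\pm$ from Dujardin's connectivity theorem \cite[\S 1.4]{D2}. Combined with \cite[Cor.~1.3]{D2}, it shows that $\supp\mu$ meets every component of $J^+\cap J^-$.

The proof replaces the escape rate by a topological invariant. A loop that goes once around $\BB$, close to the vertical face, links $T^+$ once. We turn this fact into a conformally invariant estimate: the area with which a curve crosses a collar of $\partial_v\BB$ equals its $T^+$-mass, up to an error controlled by the Dirichlet energy of a cutoff function. The estimate does not depend on the curve, so it applies to all iterates of a disk at once. It is related in spirit to the use of Ahlfors currents by Dinh and Sibony \cite{DS1} for automorphisms of compact K\"ahler manifolds. In Remark \ref{RMK:HYPOTHESES} we explain which hypotheses it really requires.

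%========================================
\section{Background on H\'enon-like maps}\label{SEC:BACKGROUND}
%========================================

Let $f$ be H\'enon-like, and let $\pi(z,w)=z$. By compactness there is an $r<1$ for which $f:W_1\to f(W_1)$ has the following properties:
\begin{equation}\label{EQN:BASIC}
W_1\subset\DD_r\times\DD,\qquad f(W_1)\subset\DD\times\DD_r,\qquad\text{the graph is closed in }\BB\times\BB.
\end{equation}
Put $W_{-n}=f^n(W_n)$, so that $K^\pm=\bigcap_{n\ge1}W_{\pm n}$.

\begin{lem}\label{LEM:EXIT}
If $x_j\in W_n$ converge to a point of $\BB\sm W_n$, then $|\pi f^n(x_j)|\to1$. In particular $K^+$ is closed in $\BB$.
\end{lem}

\begin{proof}
The points $f^i(x_j)$ lie in $\DD_r\times\DD_r$ for $1\le i<n$, and $f^n(x_j)\in\DD\times\DD_r$. Suppose that $\pi f^n(x_j)$ stays in a compact subset of $\DD$ along a subsequence. After a further extraction, $f^i(x_j)$ converges in $\BB$ for each $i\le n$. Since the graph is closed, $\lim x_j\in W_n$, a contradiction. The last claim follows because $|\pi f^n|<r$ on $K^+$.
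\end{proof}

We normalize $\dc$ by $\ddc\log|z|=\delta_0$. A positive closed $(1,1)$ current in $\BB$ is {\em vertical} if it is supported in $\DD_t\times\DD$ for some $t<1$. Its {\em degree} is the mass of its slice by a generic horizontal disk. {\em Horizontal} currents and their degrees are defined symmetrically.

If $S$ is vertical, Lemma \ref{LEM:EXIT} shows that its pull-back to $W_1$ extends by zero to a vertical current in $\BB$, which we denote by $f^*S$. The push-forward $f_*S$ of a horizontal current is defined in the same way. We use the following results from \cite{D1}, which are summarized in \cite[\S 1.1]{D2}.

\begin{thm}{\bf (Dujardin)}\label{THM:DUJ}
There are a vertical current $T^+$ and a horizontal current $T^-$, of degree one and with continuous potentials, such that:
\begin{enumerate}
\item $f^*T^+=d\,T^+$ and $f_*T^-=d\,T^-$.
\item If $S$ is a horizontal current of degree $s$, then $d^{-n}f^n_*S\to s\,T^-$. If $S$ is a vertical current of degree $s$, then $d^{-n}(f^n)^*S\to s\,T^+$.
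\item The measure $\mu=T^+\wedge T^-$ is mixing and hyperbolic, and it is the unique measure of maximal entropy.
\end{enumerate}
\end{thm}

\noindent
By (3) and Katok's closing lemma \cite{K}, $\supp\mu$ is contained in the closure of the set of saddle periodic points.

Write $T^+=\ddc u$, with $u$ continuous and plurisubharmonic on $\BB$. For a holomorphic map $\psi$ into $\BB$ we set $\psi^*T^+=\ddc(u\circ\psi)$. By (1), $\supp T^+$ is contained in $W_1$ and is mapped into itself, so $\supp T^+\subset K^+$. Moreover,
\begin{equation}\label{EQN:INV}
u\circ f^n-d^n u\quad\text{is pluriharmonic on }W_n.
\end{equation}

Both (\ref{EQN:BASIC}) and Theorem \ref{THM:DUJ} are unchanged if we replace $f$ by $f^{-1}$ and exchange the two coordinates. We use nothing else about $f$. Thus each statement below has a symmetric version, which we use without further comment.

%========================================
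\section{Linking with the Green current and an energy estimate}\label{SEC:ENERGY}
%========================================

The function $u$ is pluriharmonic on the collar $\{r<|z|<1\}\times\DD$, so $\dc u$ is closed there. The first homology of the collar is generated by a circle $\{|z|=t\}\times\{0\}$. By Stokes' theorem, the period of $\dc u$ on this circle is the mass of $T^+$ on the horizontal disk that it bounds. (Modulo one, such pairings are the linking numbers of \cite{HR}.) This mass is $1$. Hence there is a smooth real function $g$ on the collar such that
\begin{equation}\label{EQN:LINK}
\dc u=\frac1{2\pi}\,\dif\arg z+\dif g .
\end{equation}

Fix $r<\rho_0<\rho_1<1$. Let $\eta$ be a smooth function of $|z|$ that equals $1$ for $|z|\le\rho_0$, decreases strictly for $\rho_0\le|z|\le\rho_1$, and vanishes for $|z|\ge\rho_1$. We regard $\eta$ as a function on $\DD$ or on $\BB$. Set
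\[
\Theta=-\frac1{2\pi}\,\dif\eta\wedge\dif\arg z .
\]
This is a smooth non-negative form on $\DD$, with compact support and integral $1$. Since $\eta'$ is bounded, $|\nabla\eta|^2$ times the area form is at most a constant multiple of $\Theta$. We also let $\beta=\ddc(|z|^2+|w|^2)$.

\begin{defn}\label{DEFN:PIECE}
Let $X$ be a Riemann surface, not necessarily connected. A {\em horizontal piece} over $X$ is a holomorphic map
\[
\varphi=(\varphi_1,\varphi_2):\Omega\to\DD\times\DD_r,
\]
defined on an open set $\Omega\subset X$, such that $|\varphi_1|$ tends to $1$ at every boundary point of $\Omega$ in $X$.
\end{defn}

By Lemma \ref{LEM:EXIT}, if $\psi:X\to\BB$ is holomorphic and $n\ge1$, then $f^n\circ\psi$ is a horizontal piece with domain $\psi^{-1}(W_n)$.

Given a horizontal piece, extend $h=\eta\circ\varphi$ by zero outside $\Omega$. Then $h$ is smooth on $X$ and its support lies in $\Omega$. Furthermore $h=1$ on the support of the measure $\varphi^*T^+$.

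We write $\|\alpha\|$ for the $L^2$ norm of a one-form on $X$, which is conformally invariant. Recall Caccioppoli's inequality. If $v$ is continuous and subharmonic on $\Omega$, then $\dif v$ is locally in $L^2$. If moreover $\xi\in C_c^\infty(\Omega)$ is real and $0\le v\le M$ on $\supp\xi$, then
\begin{equation}\label{EQN:CACC}
\|\xi\,\dif v\|\le 2M\|\dif\xi\| .
\end{equation}
This follows from $\int\xi^2v\,\ddc v\ge0$ by integration by parts and the Cauchy--Schwarz inequality.

\begin{prop}\label{PROP:ENERGY}
There is a constant $C$, depending only on $f$ and $\eta$, with the following property. Let $\varphi$ be a horizontal piece over $X$, let $\theta\in C_c^\infty(X)$ be real, and put
\[
m=\int_\Omega\theta^2\,\varphi^*T^+,\qquad A=\int_\Omega\theta^2\,\varphi^*\Theta,\qquad E=\|\dif\theta\|^2 .
\]
Then
\begin{align}
|A-m|&\le C\sqrt{E(A+E)},\label{EQN:E1}\\
A&\le 2m+CE,\label{EQN:E2}\\
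\|\theta\,\dif h\|^2+\int_\Omega\theta^2h^2\,\varphi^*\beta&\le C(m+E).\label{EQN:E3}
\end{align}
\end{prop}

\begin{proof}
The set $\supp\theta\cap\supp h$ is a compact subset of $\Omega$. Therefore $m$ and $A$ are finite, and the integrations by parts below have no boundary terms. After adding a constant to $u$, we may assume that $0\le u\le M$ on $\{|z|\le\rho_1,\ |w|\le r\}$. Let $M'$ be the maximum of $|g|$ on $\{\rho_0\le|z|\le\rho_1,\ |w|\le r\}$.

Put $v=u\circ\varphi$. Since $h=1$ on the support of $\ddc v$,
\[
m=\int\theta^2h\,\ddc v=-\int h\,\dif(\theta^2)\wedge\dc v-\int\theta^2\,\dif h\wedge\dc v .
\]
The map $\varphi$ sends the support of $\dif h$ into the collar, so (\ref{EQN:LINK}) gives
\[
-\int\theta^2\,\dif h\wedge\dc v=A-\int\theta^2\,\dif h\wedge\dif(g\circ\varphi).
\]
Stokes' theorem, applied to the compactly supported form $\theta^2(g\circ\varphi)\,\dif h$, shows that the last integral equals $\int(g\circ\varphi)\,\dif(\theta^2)\wedge\dif h$. We have obtained
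\begin{equation}\label{EQN:IDENTITY}
A-m=\int h\,\dif(\theta^2)\wedge\dc v+\int(g\circ\varphi)\,\dif(\theta^2)\wedge\dif h .
\end{equation}

We have $\|\dif(\theta h)\|\le\sqrt E+\|\theta\,\dif h\|$. By (\ref{EQN:CACC}) with $\xi=\theta h$, the first term on the right of (\ref{EQN:IDENTITY}) has modulus at most
\[
2\sqrt E\,\|\theta h\,\dc v\|=\frac1\pi\sqrt E\,\|\theta h\,\dif v\|\le\frac{2M}{\pi}\sqrt E\,\big(\sqrt E+\|\theta\,\dif h\|\big).
\]
The second term has modulus at most $2M'\sqrt E\,\|\theta\,\dif h\|$. The comparison between $|\nabla\eta|^2$ and $\Theta$ gives
\begin{equation}\label{EQN:COMPARE}
\|\theta\,\dif h\|^2\le C_1A
\end{equation}
for a constant $C_1$. This proves (\ref{EQN:E1}).

Since $C\sqrt{E(A+E)}\le\frac12(A+E)+\frac12C^2E$, we get (\ref{EQN:E2}) after enlarging $C$. Together with (\ref{EQN:COMPARE}), it bounds the first term of (\ref{EQN:E3}). For the second term, note that $\varphi^*\beta$ is a constant multiple of $\sum_j\dif\operatorname{Re}\varphi_j\wedge\dc\operatorname{Re}\varphi_j$. It then suffices to apply (\ref{EQN:CACC}) with $\xi=\theta h$ to the two harmonic functions $1+\operatorname{Re}\varphi_j$, whose values lie in $[0,2]$.
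\end{proof}

A point of the plane has zero capacity, so the error term $E$ can be made small by localizing. This gives a lower bound for the mass of any horizontal piece that exits quickly.

\begin{prop}\label{PROP:GAP}
There are constants $c>0$ and $0<\delta<1/2$ with the following property. If $\varphi:\Omega\to\BB$ is a horizontal piece over $\DD$ such that $0\in\Omega$, $|\varphi_1(0)|\le r$ and $\DD_\delta\not\subset\Omega$, then $\int_\Omega\varphi^*T^+\ge c$.
\end{prop}

\begin{proof}
For $I=(0,\frac13)$ and $I=(\frac23,1)$, the set $R_I=\{z\in\DD:\eta(z)\in I\}$ is an annulus. Choose $\epsilon>0$ so that
\[
\epsilon<\frac{\log2}{18\pi}\qquad\text{and}\qquad\epsilon<\int_{R_I}|\nabla\eta|^2\quad\text{for both intervals }I.
\]
Let $C$ be the constant of Proposition \ref{PROP:ENERGY}, and put $c=\epsilon/(2C)$. The Dirichlet capacity of $\overline{\DD}_{2\delta}$ in $\DD$ tends to zero with $\delta$. So we can fix $\delta$ and $\theta\in C_c^\infty(\DD)$ with $0\le\theta\le1$, $\theta=1$ on $\DD_{2\delta}$, and $\|\dif\theta\|^2\le c$.

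Suppose that $\varphi$ satisfies the hypotheses and that $\int_\Omega\varphi^*T^+<c$. By (\ref{EQN:E3}),
\begin{equation}\label{EQN:SMALL}
\int_{\DD_{2\delta}}|\nabla h|^2\le\epsilon .
\end{equation}
Let $o(t)$ be the oscillation of $h$ on the circle $|\zeta|=t$. The Cauchy--Schwarz inequality gives $o(t)^2\le2\pi t\int_{|\zeta|=t}|\nabla h|^2\,|\dif\zeta|$, and hence
\[
\int_\delta^{2\delta}o(t)^2\,\frac{\dif t}{t}\le2\pi\epsilon<\frac{\log 2}{9}.
\]
Thus $o(t)<1/3$ for some $t\in(\delta,2\delta)$. On this circle, $h$ takes no value in one of our two intervals, which we call $I$.

We have $h(0)=1$, and $h$ vanishes at a point of $\DD_\delta\sm\Omega$. Therefore the open set
\[
V=\{\zeta\in\DD_t: h(\zeta)\in I\}\subset\Omega
\]
is non-empty. We claim that $\varphi_1:V\to R_I$ is proper. Indeed, suppose that $\zeta_j\in V$ converge to $\zeta\in\overline\DD_t$ while $\varphi_1(\zeta_j)$ stays in a compact subset of $R_I$. Then $h(\zeta)\in I$. So $\zeta$ is not on the circle $|\zeta|=t$, and $\zeta\in V$.

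A proper holomorphic map from a non-empty plane open set to a connected one is surjective. By conformal invariance of the Dirichlet integral,
\[
\int_V|\nabla h|^2\ge\int_{R_I}|\nabla\eta|^2>\epsilon,
\]
which contradicts (\ref{EQN:SMALL}).
\end{proof}

%========================================
\section{Proof of the main result}\label{SEC:MAIN}
%========================================

\begin{proof}[Proof of Theorem \ref{THM:DISK}]
(1) Take $c$ and $\delta$ from Proposition \ref{PROP:GAP}. The map $\varphi=f^n\circ\psi$ is a horizontal piece over $\DD$ with domain $\Omega=\psi^{-1}(W_n)$. We have $\DD_\delta\not\subset\Omega$ by assumption. Also $|\varphi_1(0)|<r$, since $\varphi(0)\in K^+\subset W_1$. Proposition \ref{PROP:GAP} and (\ref{EQN:INV}) give
\[
c\le\int_\Omega\varphi^*T^+=d^n\int_\Omega\psi^*T^+\le d^n\int_\DD\psi^*T^+ .
\]

(2) Let $F=\psi^{-1}(K^+)$, which is a closed set. The current $\psi^*T^+$ vanishes outside $F$, because $\supp T^+\subset K^+$. On the interior of $F$, (\ref{EQN:INV}) gives
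\[
\psi^*T^+=\ddc\big(d^{-n}u\circ f^n\circ\psi\big)\qquad\text{for all }n\ge1.
\]
These potentials tend uniformly to zero, since $f^n(K^+)\subset\DD_r\times\DD_r$. Hence $\supp\psi^*T^+\subset\partial F$.

Conversely, let $x\in F$, and suppose that $u\circ\psi$ is pluriharmonic on a coordinate ball centered at $x$. Apply (1) to the intersection of this ball with each complex line through $x$. It shows that the concentric ball of $\delta$ times the radius lies in $\psi^{-1}(W_n)$ for every $n$. So $x$ is an interior point of $F$. Thus $\partial F\subset\supp\psi^*T^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM}]
Apply Theorem \ref{THM:DISK}(2), and its symmetric version, to the identity map of $\BB$.
\end{proof}

To prove Corollary \ref{COR} we must locate the iterates of a disk. The next argument follows the usual construction of closed currents from truncated curves (see \cite{BS2,S}). Proposition \ref{PROP:ENERGY} supplies the required mass bounds.

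\begin{prop}\label{PROP:DENSE}
Let $\psi:\DD\to\BB$ be a holomorphic disk whose image meets both $K^+$ and $\BB\sm K^+$. Let $k\ge1$, and let $Z$ be a closed subset of $\BB$ such that $\psi(\DD)\subset Z$ and $f^k(Z\cap W_k)\subset Z$. Then $J^-\subset Z$.
\end{prop}

\begin{proof}
By Theorem \ref{THM:DISK}(2), there is a real $\theta\in C_c^\infty(\DD)$ with $m_0=\int\theta^2\,\psi^*T^+>0$. Let $n$ range over the positive multiples of $k$. Put $\varphi^{(n)}=f^n\circ\psi$ on $\Omega_n=\psi^{-1}(W_n)$, and define positive currents in $\BB$ by
\[
\langle S_n,\omega\rangle=d^{-n}\int_{\Omega_n}\theta^2\,(\varphi^{(n)})^*\omega .
\]
They are supported in $Z\cap\{|w|\le r\}$.

The measure $\psi^*T^+$ is carried by $\Omega_n$. So in Proposition \ref{PROP:ENERGY} we have $m=d^nm_0$, while $E$ is independent of $n$. By (\ref{EQN:E1}) and (\ref{EQN:E2}),
\begin{equation}\label{EQN:DEGREE}
\langle S_n,\Theta\rangle=m_0+O(d^{-n/2}).
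\end{equation}
By (\ref{EQN:E3}), the mass of $S_n$ on $\{|z|\le\rho_0\}$ is bounded. Since $\rho_0$ may be chosen arbitrarily close to $1$, the $S_n$ have locally bounded mass in $\BB$. For a test one-form $\alpha$, Stokes' theorem and this mass bound give
\[
|\langle S_n,\dif\alpha\rangle|\le2d^{-n}\,\|\dif\theta\|\,\big\|\theta\,(\varphi^{(n)})^*\alpha\big\|=O(d^{-n/2}).
\]

Thus any limit $S$ of a subsequence is a positive closed horizontal current supported in $Z$. By (\ref{EQN:DEGREE}), its degree is $m_0$. The currents $d^{-kj}f^{kj}_*S$ are also supported in $Z$, and they converge to $m_0T^-$ by Theorem \ref{THM:DUJ}(2). Hence $Z\supset\supp T^-$, and $\supp T^-=J^-$ by Theorem \ref{THM}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{COR}]
\ \\
\indent{\em Part 1: invariant manifolds.}
Let $p$ be a saddle point of period $k$, and let $D^u$ and $D^s$ be small local unstable and stable disks through $p$. No neighborhood of $p$ in $D^u$ lies in $K^+$. Otherwise the maps $f^{kj}$ would be uniformly bounded on it, whereas their derivatives at $p$ are unbounded. Likewise, no neighborhood of $p$ in $D^s$ lies in $K^-$. By Theorem \ref{THM:DISK}(2),
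\begin{equation}\label{EQN:SLICES}
p\in\supp\big(T^+|_{D^u}\big)\qquad\text{and}\qquad p\in\supp\big(T^-|_{D^s}\big).
\end{equation}

Proposition \ref{PROP:DENSE}, applied to $D^u$ and to the closure $Z$ of $W^u(p)$, gives $J^-\subset Z$. In the other direction, $W^u(p)\subset K^-$. If a point of $W^u(p)$ were interior to $K^-$, then $K^-$ would contain a disk transverse to $W^u(p)$, together with its backward iterates. By the inclination lemma, the closed set $K^-$ would contain $D^s$, which it does not. So $Z=J^-$. The statement for $W^s(p)$ is symmetric.

\medskip
{\em Part 2: basins.}
Let $q$ be an attracting point of period $k$, and let $\mathcal B$ be the open set of $x\in K^+$ with $f^{kj}(x)\to q$. We have $q\in K^-$. No ball around $q$ lies in $K^-$, since the derivatives of $f^{-kj}$ at $q$ are unbounded. Hence some disk through $q$, contained in $\mathcal B$, meets both $K^-$ and its complement. The symmetric version of Proposition \ref{PROP:DENSE} gives $J^+\subset\overline{\mathcal B}$. As $\mathcal B$ is disjoint from $J^+$, we get $J^+\subset\partial\mathcal B$.

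Conversely, $\partial\mathcal B\subset K^+$. Suppose that a ball contained in $K^+$ meets $\mathcal B$. The maps $f^{kj}$ are uniformly bounded on it, so by Vitali's theorem they converge to $q$ on the whole ball. Thus no point of $\partial\mathcal B$ is interior to $K^+$, and $\partial\mathcal B\subset J^+$.

\medskip
{\em Part 3: saddle points.}
We saw in \S\ref{SEC:BACKGROUND} that $\supp\mu$ lies in the closure of the set of saddles. Suppose that a saddle $p$ of period $k$ is not in $\supp\mu$. Choose a real $\chi\in C_c^\infty(\BB)$ with $\chi(p)\ne0$ and $\int\chi^2\,\dif\mu=0$. Let $\omega_n=(\pi\circ f^n)^*\Theta$, extended by zero outside $W_n$. By Lemma \ref{LEM:EXIT}, this is a smooth positive closed form on $\BB$. Put
\[
I_n=\int\chi^2\,\omega_n\wedge T^- .
\]
We will show that the sequence $I_n$ is both bounded and unbounded.

Let $L=\DD\times\{0\}$ and $V_j=f^j(L\cap W_j)$, which is a smooth closed curve in $\BB$. By Theorem \ref{THM:DUJ}(2), $d^{-j}[V_j]\to T^-$. Since $u$ is continuous, it follows that $d^{-j}\,T^+\wedge[V_j]\to\mu$. Apply (\ref{EQN:E2}) to the horizontal piece $f^n$ over $X=V_j$, with $\theta=\chi|_{V_j}$. We obtain
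\[
\int_{V_j}\chi^2\,\omega_n\le2d^n\int\chi^2\,T^+\wedge[V_j]+2\pi C\int_{V_j}\dif\chi\wedge\dc\chi .
\]
Divide by $d^j$ and let $j\to\infty$, keeping $n$ fixed. The first term on the right tends to zero, so
\begin{equation}\label{EQN:BOUNDED}
I_n\le2\pi C\int\dif\chi\wedge\dc\chi\wedge T^-\qquad\text{for every }n.
\end{equation}

For the lower bound, let $\Gamma_{n,a}=\{x\in W_n:\pi f^n(x)=a\}$. These are smooth closed curves in $\BB$, and $\omega_n$ is their average with respect to $\Theta(a)$. Because $T^-$ has a continuous potential, Fubini's theorem gives
\[
I_n=\int_{a\in\DD}\Big(\int_{\Gamma_{n,a}}\chi^2\,T^-\Big)\,\Theta(a).
\]
By (\ref{EQN:SLICES}), the number $b=\int_{D^s}\chi^2\,T^-$ is positive. Fix $\ell\ge1$, and let $\nu_\ell(a)$ be the number of transverse intersections of $\Gamma_{\ell,a}$ with $D^u$.

Take finitely many of these intersection points, and disjoint small disks around them in $\Gamma_{\ell,a}$. By the inclination lemma, the preimage under $f^{kj}$ of each of these disks contains a graph over $D^s$, and these graphs converge uniformly to $D^s$ as $j\to\infty$. For fixed $j$ they are disjoint subsets of $\Gamma_{\ell+kj,a}$. The potential of $T^-$ is continuous, so the integral of $\chi^2T^-$ over each of them has lower limit at least $b$. Therefore
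\[
\liminf_{j\to\infty}\int_{\Gamma_{\ell+kj,a}}\chi^2\,T^-\ge b\,\nu_\ell(a).
\]
Fatou's lemma and the area formula now give
\[
\liminf_{j\to\infty}I_{\ell+kj}\ge b\int_\DD\nu_\ell\,\Theta=b\int_{D^u}\omega_\ell .
\]
By (\ref{EQN:SLICES}) and (\ref{EQN:DEGREE}), applied to the disk $D^u$, the right side tends to infinity with $\ell$. This contradicts (\ref{EQN:BOUNDED}).
\end{proof}

\begin{rmk}\label{RMK:HYPOTHESES}
The proof of Theorem \ref{THM:DISK} for $T^+$ uses neither the injectivity of $f$ nor the dimension of the variable $w$. Let $N'\Subset N$ be bounded convex domains in $\CC^s$. Let $f$ be a holomorphic map from an open subset of $\DD_r\times N$ to $\DD\times N'$, whose graph is closed in $(\DD\times N)^2$. Suppose that $T$ is a vertical positive closed $(1,1)$ current of degree one, with continuous potential, such that $f^*T=d\,T$ for some $d\ge2$. After replacing $\{|w|\le r\}$ by $\overline{N'}$, the proof of Theorem \ref{THM:DISK} applies unchanged and gives $\supp T=\partial K^+$. This covers the Green currents of the horizontal-like maps of \cite{DS2,DNS} that have one expanding direction, whenever their potentials are continuous. It is essential that $z$ be one-dimensional, as Example \ref{EG:PRODUCT} shows.
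\end{rmk}

%========================================
\section{Examples}
%========================================

We finish with two families to which the results apply, and one that marks their limit.

\begin{example}
Let $P$ be holomorphic near $\overline\DD$, with $|P|>1$ on the unit circle and with $d\ge2$ zeros in $\DD$. For small $a\neq0$, the map
\[
f(z,w)=(P(z)+aw,\ az)
\]
is H\'enon-like of degree $d$. So is every sufficiently small holomorphic perturbation of it near $\overline\BB$. Such a map need not extend beyond a small neighborhood of $\overline\BB$, so no rate of escape to infinity is available. Theorem \ref{THM} and Corollary \ref{COR} apply nonetheless. For instance, if $P$ has several attracting cycles in $\DD$ and $a$ is small, then $f$ has several attracting basins, and they all have the same boundary.
\end{example}

\begin{example}
Consider the transcendental automorphism of $\CC^2$ given by
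\[
f(z,w)=(z^2+\epsilon\sin z-aw,\ z),\qquad 0<|a|\le1,\quad 0<|\epsilon|\le\tfrac14 .
\]
When $|z|=4$ and $|w|\le5$, its first coordinate has modulus at least $16-\frac14\cosh4-5>4$. So $f$ is H\'enon-like on the bidisk $\DD_4\times\DD_5$, and its degree is $2$ by Rouch\'e's theorem. As a map of $\CC^2$ it has infinite entropy \cite{ABFP}. By Corollary \ref{COR}, every saddle orbit contained in this bidisk lies in the support of a single mixing measure of entropy $\log2$, namely the measure $\mu$ of the restricted map.
\end{example}

\begin{example}\label{EG:PRODUCT}
Let $f_1$ and $f_2$ be H\'enon-like, and suppose that $f_1$ has an attracting fixed point $q$. The product $f_1\times f_2$ is a horizontal-like map of $\BB\times\BB$ with two expanding directions. Its forward Green current is the $(2,2)$ current $T_1^+\otimes T_2^+$, whose support is $J_1^+\times J_2^+$ by Theorem \ref{THM}. The boundary of $K_1^+\times K_2^+$ is strictly larger, since it contains $\{q\}\times J_2^+$. Thus Theorem \ref{THM} does not extend to Green currents of higher bidegree.
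\end{example}

\end{document}
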